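# Partially Ordered Models for Algebras over an Operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiedorowicz, Stelzer and Vogt proved that categories with an action of a $\Sigma$-free operad $\mathcal O$ in $\mathcal Cat$ model all $B\mathcal O$-spaces. We determine when categories can be replaced by posets. For an arbitrary operad, $\Sigma$-free or not, this is possible after resolving the operad if and only if the component of the identity in $B\mathcal O(1)$ is contractible and $\mathcal O$ has no homotopy unit. For all $\Sigma$-free operads we characterize the algebras which have a poset model. If the identity operation is only required to act by a weak equivalence, posets model the algebras over every operad.

## 1. Introduction

In [T2] Thomason showed that symmetric monoidal categories model all connective spectra. The corresponding problem for $n$-fold loop spaces was raised in [BFSV], solved for simplicial categories in [FV], and solved for categories in [FSV1]. Fiedorowicz, Stelzer and Vogt then proved the general result [FSV2, Theorem 11.2]: for every $\Sigma$-free operad $\mathcal O$ in $\mathcal Cat$ the classifying space functor induces an equivalence
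$$(*)\qquad\qquad \mathcal O\text{-}\mathcal Cat[\mathrm{we}^{-1}]\simeq B\mathcal O\text{-}\mathcal Top[\mathrm{we}^{-1}].$$

Spaces without operations are already modelled by posets [T1], [Ra], and so are spaces with an action of a discrete group [MSZ]. Many operads consist of posets, among them the operads $\mathcal M_n$ of [BFSV] and the other $E_n$ operads surveyed in [BM]. One may therefore ask whether $\mathcal Cat$ can be replaced by $\mathcal Pos$ in $(*)$. The rectification of [FSV2] does not answer this, since its indexing category has parallel morphisms. Under finiteness conditions there are negative results: a connected finite poset has trivial homotopy groups if it is an $H$-space [St] or carries a Taylor operation [LZ]. See [K] for some classes of infinite posets.

We answer the question up to equivalence of operads, and without assuming $\Sigma$-freeness. Consider the following conditions on $\mathcal O$.

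**(I)** The component of the identity in $B\mathcal O(1)$ is contractible.

**(U)** $\mathcal O$ has no *homotopy unit*: there are no $\mu\in\mathcal O(2)$ and $e\in\mathcal O(0)$ such that $\mu(e,-)$ lies in that component.

Our main result, Theorem 8.1, says that *an arbitrary operad $\mathcal O$ satisfies* (I) *and* (U) *if and only if it is equivalent to an algebraic theory $\mathcal P$ in posets for which the classifying space functor induces an equivalence*
$$\mathcal P\text{-}\mathcal Pos[\mathrm{we}^{-1}]\simeq B\mathcal P\text{-}\mathcal Top[\mathrm{we}^{-1}]\simeq B\mathcal O\text{-}\mathcal Top[\mathrm{we}^{-1}].$$
If $\mathcal O$ is $\Sigma$-free, $\mathcal P$ can be taken to be a $\Sigma$-free operad, so that the equivalence $(*)$ for $\mathcal P$ restricts to posets.

Two further results need neither (I) nor (U). For any $\Sigma$-free operad, Theorem 8.2 characterizes the algebras with a poset model. It also shows that the operad itself has a poset model exactly when (I) holds. For any operad at all, Corollary 8.3 identifies $B\mathcal O\text{-}\mathcal Top[\mathrm{we}^{-1}]$ with a homotopy category of ordered algebras in which the identity of $\mathcal O$ acts by a weak equivalence.

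Replacing $\mathcal O$ by an equivalent operad or theory cannot be avoided (Remark 9.3). We do not give a criterion for a fixed unresolved operad. Nor do we characterize the algebras with a poset model when $\mathcal O$ is not $\Sigma$-free and violates (I) or (U).

We resolve operads by cell theories, as in [Re], with Thomason's doubly subdivided simplices [T1] as cells. The main work is to show that identifying parallel morphisms in a cell algebra does not change its homotopy type. Two algebraic ideas used for this are borrowed. The treatment of overlapping invertible subwords comes from the theory of special monoids [A], and the passage from $cb$ to $bc$ in Section 7 is Williams's shift equivalence [W].

Section 2 fixes notation, and Section 3 derives the two obstructions. Sections 4 and 5 introduce cell theories and describe their fundamental categories. Section 6 constructs a normal form for terms, which Section 7 uses to compare a cell algebra with its poset reflection. The main theorems are proved in Section 8 and applied in Section 9.

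## 2. Operads and their theories

We regard posets as categories and identify categories with their nerves. The inclusions of $\mathcal Cat$ and $\mathcal Pos$ into $\mathcal{SS}ets$ have left adjoints $\operatorname{cat}$ and $\operatorname{pos}$, which preserve finite products and sets of components. We write $B$ for realization in the category $\mathcal Top$ of $k$-spaces. The words weak equivalence, contractible and null-homotopic refer to realizations.

Operads are taken in simplicial sets. This includes operads in $\mathcal Cat$, and operads in $\mathcal Top$ by way of the singular functor.

**2.1. Theories.** A *theory* $\mathcal T$ is a one-sorted simplicial algebraic theory [BV], [Re]. We write $\mathcal T[n]$ for its operations in the variables $x_1,\dots,x_n$; this is the free algebra on $n$ generators. The monoid $\mathcal T[1]$ has unit $x=x_1$, and the component of $x$ is the *identity component*. An operad $\mathcal O$ has the same algebras as the theory
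$$\Theta_{\mathcal O}[n]=\coprod_{d\in\mathbb N^n}\mathcal O(d_1+\dots+d_n)/(\Sigma_{d_1}\times\dots\times\Sigma_{d_n}),$$
where the quotients are formed in simplicial sets. We call $d$ the *degree*.

A map of theories is a weak equivalence if it is one in each arity. Theories or operads are *equivalent* if the theories are joined by a chain of weak equivalences. An aritywise weak equivalence of $\Sigma$-free operads induces a weak equivalence of theories.

We write $\mathcal T\text{-}\mathcal Pos\subset\mathcal T\text{-}\mathcal Cat\subset\mathcal T\text{-}\mathcal{SS}ets$ for the full subcategories of algebras which are posets, respectively categories. The functors $\operatorname{pos}$ and $\operatorname{cat}$ are left adjoint to these inclusions as well. Moreover $\operatorname{pos}\mathcal T$ is a theory, with the same algebras in posets as $\mathcal T$.

**2.2. Comparison of algebras.** Call a functor preserving weak equivalences an *equivalence of homotopy theories* if there is such a functor in the opposite direction, with both composites joined to the identities by chains of natural weak equivalences. It then induces an equivalence of localizations, and one localization exists if the other does [SS, Proposition A.1].

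We use two known examples. The first is $B:\mathcal T\text{-}\mathcal{SS}ets\to B\mathcal T\text{-}\mathcal Top$, with the singular functor as inverse. The second is restriction along a weak equivalence of theories. Indeed, by [Re, §§7–8], simplicial algebras form a model category with underlying weak equivalences and fibrations, and this restriction is a right Quillen equivalence.

## 3. Ordered monoids

**Proposition 3.1.** *Let $M$ be a monoid in $\mathcal Pos$. Every component of $M$ which is invertible in $\pi_0M$ is contractible.*

*Proof.* By translation it suffices to prove $\pi_k(BM,1)=0$ for $k\ge1$. Let $J_n$ be the poset of cells of the interval $[0,n]$, subdivided at the integers.

We first represent a map $f:(I^k,\partial I^k)\to(BM,1)$ by a monotone map $g:J_n^k\to M$ sending the boundary to $1$. Subdivide $I^k$ into $n^k$ cubes, so finely that $f$ maps the open star of each cell $\sigma$ into the open star of some vertex of $BM$. These vertices form a finite chain $S(\sigma)$. It increases with $\sigma$ and equals $\{1\}$ on the boundary. Put $g(\sigma)=\max S(\sigma)$. Then $Bg(s)$ lies in the smallest closed simplex containing $f(s)$, so $Bg\simeq f$ relative to the boundary.

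Now $g$ is adjoint to a loop $\gamma:J_n\to M'$ at the unit of the ordered monoid $M'$ of monotone maps $J_n^{k-1}\to M$ sending the boundary to $1$. It suffices to show that $\gamma$ is null-homotopic in $BM'$. Extend $\gamma$ by $1$ to $[0,\infty)$ and put
$$\gamma_\lambda(s)=\gamma(\lambda s)\,\gamma(\lambda(s+1))\cdots\gamma(\lambda(s+n-1)),\qquad 0\le s\le1,\quad 1\le\lambda\le n.$$
Each $\gamma_\lambda$ is a closed path, since $\gamma(0)=\gamma(\lambda n)=1$, and $\gamma_n(s)=\gamma(ns)$. The loop $\gamma_1$ realizes a monotone map $J_1\to M'$ with equal values at the two ends. As $M'$ is a poset, it runs along one edge and back, and so is null-homotopic. $\square$

**Corollary 3.2.** *Let $A$ be a $\mathcal T$-algebra weakly equivalent to a $\mathcal T$-poset, and let $a$ be a vertex of $A$.*

1. *Evaluation at $a$ is null-homotopic on the identity component of $\mathcal T$.*
2. *If $\mu\in\mathcal T[2]$ and $e\in\mathcal T[0]$ are vertices with $\mu(e,x)$ in the identity component, then $\mu(-,a)$ is null-homotopic on the component of $e$ in $A$.*

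*Proof.* Both statements are invariant under weak equivalences, so let $A$ be a poset. Both maps then factor through the identity component of the ordered monoid of monotone self-maps of $A$. $\square$

## 4. Cell theories

**4.1. Cells.** Let $L_m$ be the poset of nonempty chains of nonempty subsets of $\{0,\dots,m\}$, ordered by inclusion. Let $K_m$ consist of the chains not containing the full set. Then $K_m\subset L_m$ is the inclusion $\mathrm{Sd}^2\partial\Delta^m\subset\mathrm{Sd}^2\Delta^m$. A map with the right lifting property for all these inclusions is a weak equivalence, because $\mathrm{Ex}^2$ turns it into a trivial fibration.

The subposet $K_m$ is closed downwards. The chain consisting of the full set alone is the *apex*; no element of $K_m$ lies below it. For any other $z\in L_m\setminus K_m$ there is a greatest element $z^-$ of $K_m$ below $z$, obtained by omitting the full set.

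**Definition 4.2.** A *cell theory* $\mathcal Q$ is obtained from the initial theory by attaching a well-ordered sequence of cells. To attach a cell of arity $r$ to $\mathcal Q'$ is to adjoin freely an $L_m$-indexed family of $r$-ary operations extending a given map $\alpha:K_m\to\mathcal Q'[r]$. We require that all $r$ variables occur in each vertex of $\alpha$. The theory is *linear* if they always occur exactly once.

The elements of the sets $L_m\setminus K_m$ are the *generators*. The *level* of a generator is the position of its cell in the sequence.

**4.3. Terms.** The $k$-simplices of $\mathcal Q[n]$ are the formal expressions built from the variables and from those $k$-simplices of the cells $L_m$ which do not lie in $K_m$. Vertices are called *terms*. A term is *closed* if it contains no variable, and a *word* if it is built from $x$ by unary generators.

A simplex of $L_m$ lies outside $K_m$ exactly when its last vertex does. Hence:

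> The simplices with last vertex $z(w_1,\dots,w_r)$ correspond bijectively to tuples consisting of a simplex of $L_m$ with last vertex $z$ and simplices with last vertices $w_1,\dots,w_r$.

The source of a $1$-simplex arises from its target by replacing each generator by a generator of the same cell or by a vertex of the attaching map. So the set of variables occurring in a term is constant on components. In a linear theory so is the number of occurrences of each variable. A linear theory is therefore the theory of a $\Sigma$-free operad, whose $n$-th space $\mathcal Q(n)\subset\mathcal Q[n]$ consists of the expressions containing each variable once.

**Lemma 4.4.**

1. *A map from a linear cell theory $\mathcal Q$ to an operad $\mathcal R$ extends to a linear cell theory $\mathcal Q'\supset\mathcal Q$ such that all $\mathcal Q'(n)\to\mathcal R(n)$ are weak equivalences.*
2. *Every operad $\mathcal O$ has a* resolution*, that is, a weak equivalence $\mathcal Q\to\Theta_{\mathcal O}$ from a cell theory. If $\mathcal O$ is $\Sigma$-free, it has a linear resolution.*
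3. *For a cell theory $\mathcal Q$ there is a functorial cofibrant replacement $RA\to A$ of $\mathcal Q$-algebras with $RA=\mathcal Q_A[0]$, where $\mathcal Q_A$ arises from $\mathcal Q$ by attaching cells of arity $0$.*

*Proof.* Parts (1) and (3) are the small object argument for the inclusions $K_m\subset L_m$, applied to operads and to algebras. The $\Sigma$-free case of (2) follows from (1).

For (2) in general, apply the same argument to theories, but attach cells only over summands whose degree has no zero entry. Inductively, a variable occurs in a term exactly when the corresponding degree is positive. So the requirement of Definition 4.2 holds. The summands whose degree has a zero entry are, on both sides, summands in fewer variables, and hence are also mapped by weak equivalences. $\square$

Resolutions will always be the ones constructed in this proof.

**Definition 4.5.** A cell theory is *good* if its identity component is contractible and, in addition, either the theory is linear or all terms of the identity component are words.

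**Lemma 4.6.** *Let $\mathcal Q$ be a resolution of an operad $\mathcal O$ satisfying* (I) *and* (U)*. Then $\mathcal Q$ and all $\mathcal Q_A$ are good.*

*Proof.* A term in the identity component of $\mathcal Q$ has degree $1$, so it contains $x$ exactly once. If it is not a word, it has the form $\mu(b,x)$ with $b$ closed and $\mu$ of degree $(k,1)$, $k\ge1$. Represent the image of $\mu$ by $\omega\in\mathcal O(k+1)$, and let $e\in\mathcal O(0)$ be the image of $b$. Then $e$ is a homotopy unit for $\omega(x_1,e,\dots,e,x_2)$, contrary to (U). So $\mathcal Q$ is good.

A $1$-simplex of $\mathcal Q_A[1]$ whose target lies in $\mathcal Q[1]$ lies in $\mathcal Q[1]$. If the source of a $1$-simplex is a word, then by 4.3 its target has no closed subterm, and so lies in $\mathcal Q[1]$. Hence $\mathcal Q_A$ and $\mathcal Q$ have the same identity component. $\square$

## 5. Faces of terms

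Let $\mathcal Q$ be a cell theory and $X=\mathcal Q[n]$. A *face* of a term $w$ is a morphism $t\to w$ in $\operatorname{cat}X$, and $F(w)=\operatorname{cat}X/w$ is the category of faces. If $w=z(w_1,\dots,w_r)$ and $z$ is not an apex, we put $\partial w=\alpha(z^-)(w_1,\dots,w_r)$. This term is built from the $w_i$ by generators of lower level than $z$.

**Proposition 5.1.** *The map $X\to\operatorname{cat}X$ is a weak equivalence, and each $F(w)$ is a finite poset. The faces of $w=z(w_1,\dots,w_r)$ are of two disjoint kinds:*

1. *the pairwise distinct faces $(z'\le z)(\phi_1,\dots,\phi_r)$, where $z'$ is a generator and $\phi_i\in F(w_i)$;*
2. *if $z$ is not an apex, the faces factoring through $\partial w\to w$.*

*Proof.* Call $D\to X$ a *discrete fibration* if every lift of the last vertex of a simplex extends uniquely to a lift of the simplex. These maps are exactly the pullbacks along $X\to\operatorname{cat}X$ of categories of elements of presheaves, and $\operatorname{cat}D$ is then that category of elements. In particular, if $\operatorname{cat}Z$ has a terminal object, lifts of a map $Z\to X$ to $D$ correspond bijectively to lifts of that object.

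We construct a discrete fibration $D(w)\to X$ such that $D(w)$ is contractible and $\operatorname{cat}D(w)$ is a finite poset whose greatest element lies over $w$. Necessarily
$$\operatorname{cat}D(w)=F(w),\qquad D(w)=X\times_{\operatorname{cat}X}F(w).$$
The first assertion then follows from Quillen's Theorem A, which allows any simplicial set as source [L1, 4.1.3.1].

For a variable, take a point. We show by induction on the level of $z$ that $D(w)$ exists whenever the $D(w_i)$ do. Put $\Pi=\prod_iD(w_i)$. If $z$ is an apex, take $D(w)=\Pi$. Otherwise $D(\partial w)$ exists by induction. The action of $\mathcal Q$ gives a map $L_{\le z}\times\Pi\to X$, where $L$ is the cell of $z$. Its restriction to $K_{\le z^-}\times\Pi$ has a unique lift $h$ to $D(\partial w)$ preserving greatest elements. Define $D(w)$ as the pushout of
$$D(\partial w)\xleftarrow{\ h\ }K_{\le z^-}\times\Pi\ \subset\ L_{\le z}\times\Pi .$$
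All three corners are contractible, hence so is $D(w)$. It is a discrete fibration over $X$: at vertices of $D(\partial w)$ this holds by induction, and at the other vertices by 4.3.

Finally $\operatorname{cat}D(w)$ is a pushout along a Dwyer map [T1], [Ra]. It is the union of the posets $F(\partial w)$ and $(L_{\le z}\setminus K)\times\prod_iF(w_i)$, where $\psi<(z',\phi)$ if and only if $z'$ is not the apex and $\psi\le h(z'^-,\phi)$. This is a finite poset with the required greatest element and the stated faces. $\square$

Call a term of $\mathcal Q[r]$ *linear* if every term of its component contains each variable exactly once. A generator $z$ is linear if $z(x_1,\dots,x_r)$ is.

**Lemma 5.2.** *Let $\tau\in\mathcal Q[r]$ and $w_1,\dots,w_r\in X$ be terms.*

1. *If $\tau$ is linear, substitution is an isomorphism $F(\tau)\times\prod_iF(w_i)\to F(\tau(w_1,\dots,w_r))$.*
2. *In general, the source of a face of $\tau(w_1,\dots,w_r)$ arises from the source of a face of $\tau$ by replacing each occurrence of a variable by a term.*

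*Proof.* For (1), let $E$ be the component of $\tau$. By 4.3, substitution $E\times X^r\to X$ is a discrete fibration, so it induces isomorphisms on face categories.

For (2), consider the pairs $(\tau,w)$ such that the source of every face of $w$ arises in this way from a face of $\tau$. These include the pairs $(x_i,w_i)$. By Proposition 5.1 and induction on the level, they are closed under applying a generator. $\square$

**5.3. Heads.** We draw terms as trees, with the root at the bottom and nodes labelled by generators. To a face $t\to w=z(w_1,\dots,w_r)$ we assign a subtree of $t$ starting at the root edge, its *head*. For a face of the first kind it is the single node $z'$. For a face of the second kind it is the source of a face of $\alpha(z^-)$. We obtain it from Lemma 5.2(1) if $z$ is linear, and otherwise choose it by Lemma 5.2(2). In this case the head contains only generators of lower level than $z$, and it may be a bare edge.

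Call two faces of $w$ *separated* if their only common upper bound in $F(w)$ is the identity. Separated faces are not both of the second kind. Comparing levels, we obtain:

> (†) If the heads of two separated faces of $z(w_1,\dots,w_r)$ have a generator in common, then both heads are the single node $z$.

## 6. Reduced terms

In this section and the next, $\mathcal Q$ is good and $X=\mathcal Q[0]$. Let $\pi$ be the monoid $\pi_0\mathcal Q[1]$. Its elements are called *classes*, and a term of $\mathcal Q[1]$ is *invertible* if its class is.

For edges of a closed term $t$ we write $p\le q$ if $p$ lies on the path from the root edge $0$ to $q$. We order nodes in the same way. Let $t_p$ be the subterm above $p$. For $p\le q$, replacing $t_q$ by $x$ in $t_p$ gives a *context* $t[p,q]\in\mathcal Q[1]$, whose class we denote by $[p,q]$.

**6.1. Plain classes.** A class $c$ is *plain* if $acb=1$ for some classes $a,b$. Since numbers of occurrences of $x$ multiply under substitution, the terms of a plain class are linear. If $\mathcal Q$ is not linear, they are even words.

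Consequently, suppose that $\tau$ is the head of a face of $z(w_1,\dots,w_r)$ and that the path from the root of $\tau$ to one of its leaves has plain class. Then $z$ is linear. Indeed, if $\mathcal Q$ is not linear, then $\tau$ is a word, so $z$ is unary and has the same plain class.

**6.2. Null classes.** Let $H$ be the component of a closed term $t$. A class $c$ determines maps $H\to X$ and $\operatorname{pos}H\to\operatorname{pos}X$ up to homotopy. We say that $c$ is *null on $t$* if both are null-homotopic. Any composite with a null factor is null. We call $t$ *trivial* if $1$ is null on $t$, that is, if $H$ and $\operatorname{pos}H$ are contractible.

**Lemma 6.3.** *Let $\mu\in\mathcal Q[2]$ be a term and let $s,t$ be closed terms. If $\mu(x,t)$ is invertible, then $\mu(s,x)$ is null on $t$.*

*Proof.* Let $E$ be the component of $\mu(x,t)$. The two maps in question factor through $E$ and $\operatorname{pos}E$, followed by evaluation at $s$. Now $E$ is contractible because the identity component is, and $\operatorname{pos}E$ is contractible by Proposition 3.1. $\square$

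**Lemma 6.4.** *Let $t$ be non-trivial, let $[0,q]$ be invertible, and let $p\le q$. Then $t_p$ is non-trivial. If $[p,s]$ is invertible, then $s$ is comparable with $q$, and if $s\ge q$ then $[0,s]$ is invertible.*

*Proof.* The class $[0,q]$ is not null on $t_q$, since otherwise $1=[0,q][0,q]^{-1}$ would be null on $t$. Hence $t_p$ is non-trivial. If $s$ and $q$ were incomparable, $[p,q]$ would be null on $t_q$ by Lemma 6.3.

Finally, if $ab$ and $bc$ are invertible in a monoid, then $b$ has a left and a right inverse, so $a,b,c$ are invertible. Apply this to $[0,p]$, $[p,q]$, $[q,s]$. $\square$

So in a non-trivial term the edges $q$ with $[0,q]$ invertible form a chain. Its greatest element gives the *canonical decomposition*
$$t=e(z(t_1,\dots,t_r)),\qquad e=t[0,q].$$

**Definition 6.5.** The *reduced form* $\bar t$ of a trivial term is its component. For a non-trivial term it is defined recursively by $\bar t=([e],z,\bar t_1,\dots,\bar t_r)$. We write $t\sim t'$ if $\bar t=\bar t'$.

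A *move* replaces an invertible context $t[p,s]$, where $p=s$ is allowed, by another term of its class, or replaces a trivial subterm by another term of its component.

**Lemma 6.6.** *We have $t\sim t'$ if and only if $t$ and $t'$ are joined by moves. In particular $\sim$ is compatible with all operations.*

*Proof.* Terms with equal reduced forms are joined by moves, by induction. Conversely, let $t'$ arise from $t$ by one move. Both lie in one component, which we may assume non-trivial. Let $v$ and $v'$ be the nodes displayed in their canonical decompositions.

By Lemma 6.4 and maximality, neither node lies in the part exchanged. So both are nodes of both terms, and the move does not change the classes of the paths from the root to them. Maximality in $t$ and in $t'$ gives $v=v'$. The move therefore takes place inside $e$ or inside one $t_j$, and induction finishes the proof. $\square$

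**6.7. The spine.** The nodes $z$ appearing in the recursive definition of $\bar t$ are *live*. The *gap* of a live node $v$ is the path of the context $e$ preceding it. It runs from an edge $o(v)$ to the output edge $q(v)$ of $v$, and its class $g_v$ is invertible. The union of the gaps is the *spine*. For $p$ on the spine, $\hat p$ denotes the live node whose gap contains $p$.

An edge off the spine lies in a trivial subterm or in a side branch of a gap. By Lemma 6.3:

> If $p$ is not on the spine, then $[0,p]$ is null on $t_p$.

Now let $t\sim t'$. We identify their live nodes and use primes for edges of $t'$. For spine edges $p'$ of $t'$ and $p$ of $t$ with $\hat p'\le\hat p$, put
$$\langle p',p\rangle=[p',q'(v)]\;g_v^{-1}\;[o(v),p],\qquad \hat p'\le v\le\hat p .$$
This does not depend on the live node $v$, because a live node has arguments in the same components in $t$ and in $t'$. Whenever the symbols are defined, it follows that
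$$[s',p']\langle p',p\rangle=\langle s',p\rangle,\qquad \langle p',p\rangle[p,s]=\langle p',s\rangle,\qquad\langle 0,p\rangle=[0,p].$$
Moreover $\langle p',p\rangle$ carries the component of $t_p$ to that of $t'_{p'}$.

## 7. Comparing $X$ with $\operatorname{pos}X$

**Lemma 7.1.** *Let $\phi:t\to w$ and $\phi':t'\to w$ be separated faces of a non-trivial term, with $t\sim t'$. Then $w=e(z(w_1,\dots,w_r))$ with $e$ invertible, and*
$$\phi=\epsilon(z(\phi_1,\dots,\phi_r)),\qquad\phi'=\epsilon'(z(\phi'_1,\dots,\phi'_r))$$
*for faces $\epsilon,\epsilon'$ of $e$ and $\phi_j,\phi_j'$ of $w_j$. The resulting decompositions of $t$ and $t'$ are the canonical ones.*

*Proof.* Let $k$ be an edge of $w$ whose class $C=[0,k]$ has a right inverse. By 6.1 and Lemma 5.2(1), it singles out edges $p$ of $t$ and $p'$ of $t'$ with $[0,p]=[0,p']=C$, together with separated faces $t_p\to w_k$ and $t'_{p'}\to w_k$. Let $\tau,\tau'$ be their heads, and let $z$ be the node above $k$.

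We call $k$ *tracked* if $p$ and $p'$ lie on the spines, $\hat p'\le\hat p$, and the class $\delta=\langle p',p\rangle$ satisfies
$$CY=1,\qquad YC=\delta^{\,l}\tag{1}$$
for some $Y\in\pi$ and $l\ge0$. By 6.7 we have $C\delta=C$, and $\delta$ preserves the component of $w_k$. Hence $Y$ carries the component of $w$ to that of $w_k$. Since $CY=1$ and $w$ is non-trivial, $C$ is not null on $w_k$.

*Step 1. If $k$ is tracked and $v=\hat p$ is not a node of $\tau'$, then some input $k_+$ of $z$ is tracked. Its edges $p_+,p'_+$ are leaves of $\tau,\tau'$ and satisfy $\hat p'_+\le v\le\hat p_+$.*

The node $v$ lies above a leaf $p'_+$ of $\tau'$. Put $c=[p',p'_+]$ and $b=\langle p'_+,p\rangle$. Then $\delta=cb$, so
$$(Cc)(bY)=C\delta Y=1 .$$
Thus $c$ is plain, and $z$ is linear by 6.1. The leaf $p'_+$ therefore corresponds to an input $k_+$ of $z$ and to a leaf $p_+$ of $\tau$, with $[k,k_+]=[p,p_+]=c$.

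The class $bY$ carries the component of $w$ to that of $w_{k_+}$. So $Cc$ is not null on $w_{k_+}$, and $p_+$ lies on the spine by 6.7. Finally $\langle p'_+,p_+\rangle=bc$ and
$$(bY)(Cc)=b(cb)^lc=(bc)^{l+1}.$$
Hence $k_+$ is tracked.

*Step 2. Either the lemma holds or, after possibly interchanging $\phi$ and $\phi'$, there is a tracked edge with $\hat p'<\hat p$.*

Let $v_1$ be the lowest live node. Choose $k$ maximal such that $p$ and $p'$ both lie in the gap of $v_1$; the root has this property. Then $k$ is tracked, with $Y=[p',q'(v_1)]g_{v_1}^{-1}$ and $l=1$, and the same is true with the two faces interchanged.

If $v_1$ is a node of both heads, then by (†) both heads are the single node $z$, and the lemma holds with $e=w[0,k]$. Otherwise we may assume that $v_1$ is not in $\tau'$. Step 1 gives a tracked edge with $\hat p'_+=v_1$, and $v_1<\hat p_+$ by maximality.

*Step 3. There is no tracked edge with $\hat p'<\hat p$.*

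Suppose that $k$ is a maximal such edge. Put $v=\hat p$, and let $v^-$ be the live node immediately below $v$. We claim that $v^-$ is in $\tau'$ and $v$ is not in $\tau$. If $v$ is in $\tau'$, then so is $v^-$, and (†) shows that $v$ is not in $\tau$. If $v$ is not in $\tau'$, then Step 1 and maximality give $\hat p'_+=v=\hat p_+$, which also implies the claim.

So $v$ lies above a leaf $p_+$ of $\tau$, and this leaf belongs to the gap of $v$. Write $o=o(v)$, $o'=o'(v)$, $q=q(v)$, and put
$$a=[o,p],\quad c=[p,p_+],\quad f=[p_+,q],\quad d=[p',o'],\quad S=[0,o]=[0,o'].$$
Then
$$acf=g_v,\qquad \delta=da,\qquad C=Sa,\qquad S=Cd .$$
In particular $c$ is plain and $z$ is linear. So $\tau'$ has a leaf $p'_+$ carrying the same variable as $p_+$, and $[p',p'_+]=c$. Since $v^-$ is in $\tau'$, we cannot have $p'_+<o'$. There remain two cases.

Suppose first that $p'_+$ and $o'$ are incomparable. Let $\nu(x_1,x_2)$ be obtained from $t'_{p'}$ by replacing the subterms above $p'_+$ and $o'$ by $x_1$ and $x_2$. Put
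$$\mu(x_1,x_2)=t[o,p]\big(\nu(t[p_+,q](x_1),\,x_2)\big).$$
Then $\mu(x,t'_{o'})$ has the invertible class $acf$. The term $\mu(t_q,x)$ has class $ad$, because $t_{p_+}$ and $t'_{p'_+}$ lie in one component. By Lemma 6.3, $ad$ is null on $t'_{o'}$, hence on $t_o$. Therefore $C=S(ad)a$ is null on $t_p$, a contradiction.

Suppose now that $p'_+\ge o'$. Then $d$ is a left factor of $c$, so $u=ad$ has a right inverse. From (1) and $C\delta=C$ we get $\delta^{l+1}=\delta^l$, and hence $u^{l+2}=u^{l+1}$. Cancelling $u^{l+1}$ on the right gives $u=1$. Consequently
$$S(aY)=CY=1,\qquad (aY)S=aYCd=u^{l+1}=1 .$$
So $[0,o]=S$ is invertible. But $o$ lies above $v_1$, which contradicts the definition of the canonical decomposition. $\square$

**Theorem 7.2.** *If $\mathcal Q$ is a good cell theory, then $\mathcal Q[n]\to\operatorname{pos}\mathcal Q[n]$ is a weak equivalence for all $n$. It is bijective on vertices.*

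*Proof.* Adjoining $n$ free constants to $\mathcal Q$ does not change its identity component, by 4.3. So we may assume $n=0$. Put $\mathcal C=\operatorname{cat}X$. A non-identity face $t\to w$ identifies $F(t)$ with a proper subposet of the finite poset $F(w)$. Hence $\operatorname{pos}X$ is the set of closed terms, with $t\le w$ if there is a face $t\to w$.

*The reduced forms are preordered.* Write $w\preceq w'$ if the source of each face of $w$ is $\sim$-equivalent to the source of a face of $w'$. This relation is reflexive and transitive. It is preserved by generators, by Proposition 5.1, Lemma 6.6 and induction on the level. It holds between trivial terms of one component. By Lemma 5.2(1) it also holds between $e(u)$ and $e'(u)$ when $e,e'$ have the same invertible class. So $w\sim w'$ implies $w\preceq w'$.

Therefore the set $\bar X$ of reduced forms is preordered by declaring $\bar t\le\bar w$ for every face $t\to w$. We obtain functors
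$$\mathcal C\longrightarrow\operatorname{pos}X\longrightarrow\bar X .$$
For $y\in\bar X$ let $\mathcal C_y\subset\mathcal C$ be the full subcategory of terms with reduced form $y$.

*Both $\mathcal C_y$ and $\operatorname{pos}\mathcal C_y$ are contractible.* If $y$ is a trivial component, this follows from the definition and Proposition 5.1. Let $y=(g,z,y_1,\dots,y_r)$, and let $E\subset\mathcal Q[1]$ be the component with class $g$. The functor
$$\operatorname{cat}E\times\prod_j\mathcal C_{y_j}\longrightarrow\mathcal C_y,\qquad (e,t_1,\dots,t_r)\mapsto e(z(t_1,\dots,t_r))$$
is bijective on objects by Lemma 6.6. It is faithful by Proposition 5.1 and Lemma 5.2(1). It is full by Lemma 7.1, applied with $\phi'$ an identity. Both $\operatorname{cat}E\simeq E$ and $\operatorname{pos}E$ are contractible, so the claim follows by induction on $y$.

*If $y\le\bar w$, there is a greatest face of $w$ with source in $\mathcal C_y$.* Such faces exist, since $w\sim w'$ implies $w'\preceq w$, and there are finitely many. So it suffices to show that any two have an upper bound of the same type. Choose a minimal common upper bound $u\to w$. The two faces are separated as faces of $u$, and we claim that this forces $\bar u=y$.

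For trivial $y$ this is clear. Otherwise Lemma 7.1 writes $u=e(z(u_1,\dots,u_r))$ with $[e]=g$, and provides separated faces of each $u_j$ with sources in $\mathcal C_{y_j}$. By induction $\bar u_j=y_j$, and so $\bar u=y$.

It follows that the inclusion of $\mathcal C_y$ into the full subcategory $\{w: y\le\bar w\}$ of $\mathcal C$ has a right adjoint. The same holds for $\operatorname{pos}\mathcal C_y$ in $\operatorname{pos}X$. By Quillen's Theorem A, both $\mathcal C\to\bar X$ and $\operatorname{pos}X\to\bar X$ are weak equivalences. Hence so is $\mathcal C\to\operatorname{pos}X$, and Proposition 5.1 completes the proof. $\square$

## 8. From simplicial algebras to ordered algebras

**Theorem 8.1.** *Let $\mathcal O$ be an arbitrary operad and $\mathcal Q$ a resolution of it. Then $\mathcal Q\text{-}\mathcal Cat[\mathrm{we}^{-1}]\simeq B\mathcal O\text{-}\mathcal Top[\mathrm{we}^{-1}]$, and the following are equivalent.*

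**(a)** *$\mathcal O$ satisfies* (I) *and* (U).

**(b)** *The map $\mathcal Q\to\mathcal P=\operatorname{pos}\mathcal Q$ is a weak equivalence, and the classifying space functor induces an equivalence*
$$\mathcal P\text{-}\mathcal Pos[\mathrm{we}^{-1}]\simeq B\mathcal P\text{-}\mathcal Top[\mathrm{we}^{-1}]\simeq B\mathcal O\text{-}\mathcal Top[\mathrm{we}^{-1}].$$

**(c)** *For some theory $\mathcal T$ equivalent to $\mathcal O$, every $\mathcal T$-algebra is weakly equivalent to a $\mathcal T$-poset.*

*If $\mathcal O$ is $\Sigma$-free, $\mathcal Q$ is linear and* (a) *holds, then* (b) *also holds for the $\Sigma$-free operad of posets $\mathcal P(n)=\operatorname{pos}\mathcal Q(n)$.*

*Proof.* For a $\mathcal Q$-algebra $A$ we have natural homomorphisms
$$A\longleftarrow RA\longrightarrow\operatorname{cat}RA\longrightarrow\operatorname{pos}RA .$$
The first two are weak equivalences, by Lemma 4.4 and by Proposition 5.1 for $\mathcal Q_A$. If $A$ is a category, $RA\to A$ factors through a natural weak equivalence $\operatorname{cat}RA\to A$. So $\mathcal Q\text{-}\mathcal Cat\subset\mathcal Q\text{-}\mathcal{SS}ets$ is an equivalence of homotopy theories, and the first assertion follows from 2.2.

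Assume (a). By Lemma 4.6 and Theorem 7.2, the maps $\mathcal Q\to\mathcal P$ and $RA\to\operatorname{pos}RA$ are weak equivalences. If $A$ is a poset, we obtain a natural weak equivalence $\operatorname{pos}RA\to A$. Hence the composite
$$\mathcal Q\text{-}\mathcal Pos=\mathcal P\text{-}\mathcal Pos\subset\mathcal P\text{-}\mathcal{SS}ets\longrightarrow\mathcal Q\text{-}\mathcal{SS}ets$$
is an equivalence of homotopy theories, and (b) follows from 2.2.

In the linear case, the operad $\operatorname{pos}\mathcal Q(n)$ has the same vertices as $\mathcal Q(n)$, so it is $\Sigma$-free. It is weakly equivalent to $\mathcal Q$ and has the same algebras in posets. So the same argument applies to it.

Clearly (b) implies (c). Assume (c). The two conclusions of Corollary 3.2 are invariant under weak equivalences of theories, so by 2.2 they hold for all $\mathcal O$-algebras. Applied to the free algebra $\Theta_{\mathcal O}[1]$ and its generator, the first conclusion gives (I). Next let $\mathcal O$ act on the nerve of the group $\mathbb Z$ through the commutative operad. Then $\mu(-,0)$ is the identity of a circle for every $\mu\in\mathcal O(2)$, so the second conclusion gives (U). $\square$

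We call an algebra $A$ *rigid* if the component of $x$ is contractible in the homotopy coproduct $A[x]$ of $A$ with the free algebra on $x$. This property is invariant under weak equivalences.

**Theorem 8.2.** *Let $\mathcal O$ be any $\Sigma$-free operad and $\mathcal Q$ a linear resolution, regarded as an operad.*

1. *$\mathcal O$ is equivalent to an operad in posets if and only if it satisfies* (I).
2. *A $\mathcal Q$-algebra $A$ is weakly equivalent to a $\mathcal Q$-poset if and only if there is an operad map $\mathcal Q\to\mathcal R$ such that $\mathcal R$ satisfies* (I) *and $A$ is weakly equivalent to the $\mathcal Q$-algebra $\mathcal R(0)$.*
3. *The inclusion of rigid $\mathcal Q$-posets into rigid $\mathcal Q$-algebras is an equivalence of homotopy theories.*

*Proof.* (1) Necessity is Proposition 3.1. If (I) holds, then $\mathcal Q$ is good, and Theorem 7.2 applies.

(2) If $A$ is a poset, take for $\mathcal R$ its endomorphism operad in $\mathcal Pos$. This satisfies (I) by Proposition 3.1. Conversely, given $\mathcal R$, choose $\mathcal Q'$ as in Lemma 4.4(1). It is good, so
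$$\mathcal R(0)\longleftarrow\mathcal Q'[0]\longrightarrow\operatorname{pos}\mathcal Q'[0]$$
are weak equivalences of $\mathcal Q$-algebras.

(3) We have $A[x]\simeq\mathcal Q_A[1]$. So $A$ is rigid exactly when the linear theory $\mathcal Q_A$ is good. Then $RA\to\operatorname{pos}RA$ is a weak equivalence, and we conclude as in Theorem 8.1. $\square$

**Corollary 8.3.** *For every operad $\mathcal O$ there are a theory $\mathcal P$ in posets and a unary operation $\epsilon$ of $\mathcal P$ such that $B\mathcal O\text{-}\mathcal Top[\mathrm{we}^{-1}]$ is equivalent to the localization of the category of those $\mathcal P$-posets on which $\epsilon$ acts by a weak equivalence. If $\mathcal O$ is $\Sigma$-free, $\mathcal P$ can be taken to be a $\Sigma$-free operad.*

*Proof.* Form $\mathcal O_+$ by adjoining a new isolated identity to $\mathcal O(1)$, and denote the old identity by $\epsilon$. Then $\mathcal O_+$ satisfies (I) and (U), and it is $\Sigma$-free if $\mathcal O$ is.

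For an $\mathcal O_+$-algebra $A$, the retract $\epsilon A$ is an $\mathcal O$-algebra. The natural homomorphism $A\to\epsilon A$ is a weak equivalence exactly when $\epsilon$ acts by one. So $\mathcal O$-algebras have the same homotopy theory as the $\mathcal O_+$-algebras with this property. The property depends only on the component of $\epsilon$ and is preserved by all comparisons in the proof of Theorem 8.1. Now apply that theorem to $\mathcal O_+$. $\square$

## 9. Applications

Let $\mathcal C_n$, $1\le n\le\infty$, be the little $n$-cubes operad, and let $\mathcal C_n^{\circ}$ be obtained from it by deleting the constant. The operads $\mathcal M_n$, $\mathcal Br$ and $\mathcal Perm$ treated in [FSV2] are equivalent to $\mathcal C_n$, $\mathcal C_2$ and $\mathcal C_\infty$.

**Theorem 9.1.**

1. *In a poset with an action of any theory equivalent to $\mathcal C_n$, the component of the unit is contractible.*
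2. *There are $\Sigma$-free operads $\mathcal P_n$ in posets with $\mathcal P_n\text{-}\mathcal Pos[\mathrm{we}^{-1}]\simeq\mathcal C_n^{\circ}\text{-}\mathcal Top[\mathrm{we}^{-1}]$.*
3. *There is an $E_\infty$ operad $\mathcal P$ in posets such that $\mathcal P\text{-}\mathcal Pos[\mathrm{we}^{-1}]$ is equivalent to the homotopy category of those $\mathcal C_\infty$-spaces whose unit component is weakly contractible.*

*Proof.* (1) On the component of the unit $e$, the map $\mu(-,e)$ is homotopic to the inclusion. It is null-homotopic by Corollary 3.2.

(2) The operad $\mathcal C_n^\circ$ satisfies (I) and (U).

(3) Let $\mathcal Q$ be a linear resolution of $\mathcal Perm$, and put $\mathcal P(k)=\operatorname{pos}\mathcal Q(k)$. This is an $E_\infty$ operad by Theorem 7.2. Finite homotopy coproducts of $E_\infty$ spaces are products [L2, 3.2.4.7], so $A[x]\simeq A\times\coprod_kB\Sigma_k$. Thus $A$ is rigid exactly when its unit component is contractible. By (1), every $\mathcal P$-poset is rigid. Now apply Theorem 8.2(3). $\square$

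The operad for commutative semigroups is not $\Sigma$-free, so $(*)$ does not apply to it. It does satisfy (I) and (U), and Theorem 8.1 gives:

**Theorem 9.2.** *There is a theory in posets whose algebras in posets have the same homotopy theory as strictly commutative topological semigroups.* $\square$

**Remark 9.3.** The resolution in Theorem 8.1 is necessary even for $\Sigma$-free operads. Let $\mathcal O$ be $\mathcal Perm$ with its constant deleted; it satisfies (I) and (U). In an $\mathcal O$-poset the symmetry isomorphisms are identities, so for each element $a$ the map $\omega\mapsto\omega(a,a)$ is constant on $\mathcal O(2)/\Sigma_2$. In the free algebra on $a$, this map is the inclusion of a component of the homotopy type of $B\Sigma_2$. Hence that algebra is not weakly equivalent to an $\mathcal O$-poset.
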